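\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\title{Packing subdivisions into regular graphs greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Montgomery, Petrova, Ranganathan and Tan proved Verstra\"ete's conjecture that, for every graph $F$ and $\eta>0$, vertex-disjoint subdivisions of $F$ can cover all but an $\eta$-fraction of the vertices of any regular graph of sufficiently large degree. We give a short proof: split the vertices into random classes, and remove subdivisions greedily from one pair of classes after another. The analysis needs only Mader's theorem, the variance of a binomial distribution and double counting. It also shows that degree $O(\eta^{-4}(|F|+e(F)))$ suffices, which for fixed $\eta$ gives the linear dependence on $F$ that those authors asked about.
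\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$F$-subdivision} is a graph formed from $F$ by turning its edges into internally vertex-disjoint paths. Unlike copies of $F$, these cannot be avoided in graphs of large constant average degree, as Mader~\cite{Mader67} showed in 1967. For $F=K_t$, Bollob\'as and Thomason~\cite{BT98} and Koml\'os and Szemer\'edi~\cite{KS96} later proved that the average degree needed has order $t^2$.

In a regular graph, one can hope for enough disjoint subdivisions to use nearly every vertex. Verstra\"ete~\cite{Ver02} conjectured in 2002 that this is possible once the degree is large, having noted that almost half of the vertices can be covered. The conjecture follows for forests $F$ from work of Kelmans, Mubayi and Sudakov~\cite{KMS01}, and Alon~\cite{Alon03} dealt with cycles and unicyclic graphs. For general $F$ and $d$-regular graphs on $n$ vertices, it was proved by K\"uhn and Osthus~\cite{KO05} when $d=\Omega(n)$, and by Letzter, Methuku and Sudakov~\cite{LMS25} when $d\geq(\log n)^{130}$. In 2025, Montgomery, Petrova, Ranganathan and Tan~\cite{MPRT25} settled it in full.

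\begin{theorem}[\cite{MPRT25}]\label{thm:packing}
For every graph $F$ and every $\eta>0$, there is a $d_0$ with the following property. If $G$ is a $d$-regular graph on $n$ vertices and $d\geq d_0$, then at least $(1-\eta)n$ vertices of $G$ can be covered by vertex-disjoint $F$-subdivisions in $G$.
\end{theorem}

The proof in~\cite{MPRT25}, which is the only earlier one we know of, sets aside a reservoir of vertices and almost covers the rest by long paths with well-distributed ends, using Chernoff's bound, the local lemma and Vizing's theorem. It then applies Mader's theorem to auxiliary graphs whose edges represent these paths and whose vertices are sampled from the unused part of the reservoir. A separate reduction handles isolated vertices of $F$.

Here we prove Theorem~\ref{thm:packing} with a single greedy procedure, which applies Mader's theorem directly to subgraphs of $G$. None of the other ingredients just listed is needed. We describe the idea in Section~\ref{sec:outline} and some by-products in Section~\ref{sec:discussion}. Section~\ref{sec:prelim} contains two short calculations, and Section~\ref{sec:mainproof} completes the proof.

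\subsection{Proof outline}\label{sec:outline}

The one result that we quote in the proof is the following.

\begin{theorem}[Mader~\cite{Mader67}]\label{thm:mader}
For every graph $F$, there is a constant $c(F)$ such that all graphs of average degree at least $c(F)$ contain an $F$-subdivision.
\end{theorem}

If we remove $F$-subdivisions from a regular graph $G$ for as long as we can, then by Theorem~\ref{thm:mader} the remaining vertices span few edges. They may, however, still make up half of $G$. We do better by controlling the order of the removals. Split $V(G)$ randomly into $V_1,\dots,V_k$, and remove subdivisions for as long as possible from each of the bipartite graphs
\[
G[V_1,V_2],\ G[V_1,V_3],\ \dots,\ G[V_1,V_k],\ G[V_2,V_3],\ \dots,\ G[V_{k-1},V_k]
\]
in turn. A subdivision removed from $G[V_i,V_j]$, where $i<j$, has a \emph{lower side} in $V_i$, an \emph{upper side} in $V_j$, and \emph{gap} $j-i$. We use only large subdivisions. Nearly all of their vertices have degree $2$, so their two sides are nearly equal in size.

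By the pigeonhole principle, there is some $s\leq\sqrt k$ for which the subdivisions with gap exactly $s$ cover few vertices. Let $A$ consist of the uncovered vertices and the lower sides of the subdivisions with gap more than $s$. Let $B$ consist of the upper sides of the subdivisions with gap at least $s$. Then $|A|-|B|$ is roughly the number of uncovered vertices. On the other hand, the greedy rule forces all but a few of the edges from $A\cap V_i$ to $V_{i+s}$ to end in $B$. Since the graphs $G[V_i,V_{i+s}]$ are close to regular, $A$ cannot be much larger than $B$, and so few vertices are uncovered.

Our procedure is a version, with classes in place of single vertices and subdivisions in place of edges, of the \textsc{Ranking} algorithm of Karp, Vazirani and Vazirani~\cite{KVV90} for online matching. Karande, Mehta and Tripathi~\cite{KMT11} showed that, when the vertices arrive in a random order, \textsc{Ranking} finds an almost perfect matching in any bipartite graph with many edge-disjoint perfect matchings. Splitting a regular graph randomly to obtain nearly regular bipartite graphs is a standard device, and it is how the paths in~\cite{MPRT25} are built.

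\subsection{Further discussion}\label{sec:discussion}

Nothing in this subsection is needed for Theorem~\ref{thm:packing}.

It was asked in~\cite{MPRT25} whether $d_0$ can be taken linear in $h=|F|+e(F)$. For each fixed $\eta\in(0,1)$, our proof shows that it can. Let $m=\lceil 7/\eta\rceil$. If $F$ has no edges then $d_0=h/\eta$ suffices. Otherwise the proof gives $d_0=m^3\max\{m,c(F')\}$, for a graph $F'$ with $|F'|+e(F')=(2m+1)h$. It is known that $c(J)$ can be taken linear in $|J|+e(J)$ for every graph $J$. With $c(J)=88(|J|+e(J))$, we get
\[
d_0\leq 264\,\lceil 7/\eta\rceil^4\,(|F|+e(F)).
\]
For completeness, we recall why this value of $c(J)$ is valid. A graph of average degree at least $4t$ has a $t$-connected subgraph~\cite{Mader72}, and every $22t$-connected graph is $t$-linked~\cite{BT96}. So pass to a $22(|J|+e(J))$-connected subgraph, and choose in it a branch vertex for each $v\in V(J)$ together with $d_J(v)$ of its neighbours, with all these vertices distinct. Deleting the branch vertices leaves an $e(J)$-linked graph, in which the chosen neighbours can be joined in the required pairs by disjoint paths.

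Our main lemma, Lemma~\ref{lem:greedy}, applies to any family of graphs which is forced by large average degree and whose bipartitions are nearly even. For example, it recovers the observations in~\cite{MPRT25} that, within each subdivision, the paths replacing the edges of $F$ can be given equal lengths, or lengths divisible by a fixed $q$. Indeed, form $F'$ instead by replacing every edge of $F$ by a path of length $2qmh$. Then use in place of Theorem~\ref{thm:mader} the theorem of Liu and Montgomery~\cite{LM23} that large average degree forces a subdivision of $F'$ in which all edges are subdivided equally often.

For a different example, fix $r\geq1$. Every bipartition of an $r$-regular graph is exactly even. Pyber, R\"odl and Szemer\'edi~\cite{PRS95} proved that, for some $C_r$, average degree $C_r\log d$ forces an $r$-regular subgraph in any graph of maximum degree at most $d$, where $d\geq 2$. By Lemma~\ref{lem:greedy}, therefore, every $d$-regular graph on $n$ vertices has an $r$-regular subgraph on $(1-o(1))n$ vertices as $d\to\infty$. This was conjectured by Alon and Mubayi (see~\cite{Alon03}) and recently proved, with a better error term, by Sivashankar~\cite{Siv26} using alternating paths.

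\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and use $|G|$ and $e(G)$ for the numbers of vertices and edges of a graph $G$. The degree of a vertex $v$ is $d_G(v)$, and the number of its neighbours in a set $U$ is $d_G(v,U)$. For disjoint sets $X,Y\subseteq V(G)$, the graph $G[X,Y]$ has vertex set $X\cup Y$ and contains the edges of $G$ between $X$ and $Y$. A \emph{bipartition} of a graph is a partition of its vertices into two independent sets.

\subsection{Random partitions}

We need the degrees between random classes to be close to their means only on average.

\begin{lemma}\label{lem:partition}
Let $m\in\mathbb N$, $k=m^2$ and $s\in[m]$. Let $G$ be a $d$-regular graph on $n$ vertices, and suppose that $\mu:=d/k\geq m^2$. Put each vertex into one of $V_1,\dots,V_k$ uniformly and independently at random, and let $V_i=\emptyset$ for $i\notin[k]$. For $v\in V_i$, write $d_s^+(v)=d_G(v,V_{i+s})$ and $d_s^-(v)=d_G(v,V_{i-s})$. Then
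\[
Z_s:=\sum_{v\in V(G)}\big(|d_s^+(v)-\mu|+|d_s^-(v)-\mu|\big)
\]
satisfies $\bE Z_s\leq 4\mu n/m$.
\end{lemma}

\begin{proof}
Fix $v$ and condition on the class $V_i$ containing it. If $i+s\leq k$, then $d_s^+(v)$ is binomial with mean $\mu$ and variance at most $\mu$, so its expected distance from $\mu$ is at most $\sqrt\mu\leq\mu/m$. Otherwise $d_s^+(v)=0$, and this case has probability $s/k\leq 1/m$. Thus $\bE|d_s^+(v)-\mu|\leq 2\mu/m$. By symmetry, the same holds for $d_s^-(v)$.
\end{proof}

\subsection{Subdivisions in bipartite graphs}

However large a bipartite $F$-subdivision is, the sizes of its two sides differ by a bounded amount.

\begin{lemma}\label{lem:sides}
If $(X,Y)$ is a bipartition of an $F$-subdivision $H$, then $\big||X|-|Y|\big|\leq |F|+e(F)$.
\end{lemma}

\begin{proof}
The degrees in $X$ and the degrees in $Y$ both sum to $e(H)$, and every subdividing vertex has degree $2$. Hence
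\[
2\big||X|-|Y|\big|=\Big|\sum_{v\in X}(2-d_H(v))-\sum_{v\in Y}(2-d_H(v))\Big|\leq\sum_{v\in V(F)}|2-d_F(v)|\leq 2|F|+2e(F).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:packing}}\label{sec:mainproof}

The greedy procedure relies on just two properties of subdivisions, which are the hypotheses of the next lemma.

\begin{lemma}\label{lem:greedy}
Let $m\geq2$ be an integer, let $c\geq m$, and let $G$ be a $d$-regular graph on $n$ vertices with $d\geq cm^3$. Let $\cH$ be a family of non-empty subgraphs of $G$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{prop:forced} Every bipartite subgraph of $G$ of average degree at least $c$ contains a member of $\cH$.
\item\label{prop:even} If $(X,Y)$ is a bipartition of some $H\in\cH$, then $\big||X|-|Y|\big|\leq|H|/m$.
\end{enumerate}
Then at least $(1-7/m)n$ vertices of $G$ can be covered by vertex-disjoint members of $\cH$.
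\end{lemma}

We first check that this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We may assume that $\eta<1$. If $F$ has no edges, then any $|F|$ vertices carry a copy of $F$, and $d_0=|F|/\eta$ suffices. Otherwise, let $m=\lceil7/\eta\rceil$ and $h=|F|+e(F)$, and form $F'$ by subdividing one edge of $F$ with $mh$ new vertices. Put $c=\max\{m,c(F')\}$ and $d_0=cm^3$.

Given a $d$-regular graph $G$ with $d\geq d_0$, let $\cH$ be the family of $F'$-subdivisions in $G$. Theorem~\ref{thm:mader} gives~\ref{prop:forced}. Each member of $\cH$ is an $F$-subdivision with at least $mh$ vertices, so Lemma~\ref{lem:sides} gives~\ref{prop:even}. As $7/m\leq\eta$, the result follows from Lemma~\ref{lem:greedy}.
\end{proof}

It remains to run and analyse the procedure.

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $k=m^2$ and $\mu=d/k$, so that $\mu\geq cm\geq m^2$. Take the random partition $V_1,\dots,V_k$ from Lemma~\ref{lem:partition}, along with the notation $d_s^\pm$ and $Z_s$.

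Go through the pairs $(i,j)$ with $1\leq i<j\leq k$ in lexicographic order. At step $(i,j)$, for as long as possible, select a member of $\cH$ which lies in $G[V_i,V_j]$ and is vertex-disjoint from all those selected so far, making the choices by any fixed rule. If $H$ is selected at step $(i,j)$, let
\[
g(H)=j-i,\qquad H^-=V(H)\cap V_i,\qquad H^+=V(H)\cap V_j.
\]
Let $R$ be the set of vertices which are never covered, and let $n_s$ be the total number of vertices in selected graphs $H$ with $g(H)=s$.

\begin{claim}\label{claim:main}
For every outcome of the partition and every $s\in[m]$, we have $|R|\leq n_s+2n/m+Z_s/\mu$.
\end{claim}

As $n_1+\dots+n_m\leq n$, averaging the claim over $s\in[m]$ and applying Lemma~\ref{lem:partition} gives
\[
\bE|R|\leq \frac nm+\frac{2n}m+\frac{4n}m=\frac{7n}m.
\]
Some outcome then has $|R|\leq7n/m$, so the lemma follows from the claim.

\medskip
\noindent\emph{Proof of claim.}
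With $H$ ranging over the selected graphs, define
\[
A=R\cup\bigcup_{g(H)>s}H^-\qquad\text{and}\qquad B=\bigcup_{g(H)\geq s}H^+.
\]
The selected graphs are vertex-disjoint and avoid $R$, so~\ref{prop:even} gives
\begin{equation}\label{eq:lower}
|A|-|B|\geq |R|-n_s+\sum_{g(H)>s}\big(|H^-|-|H^+|\big)\geq|R|-n_s-\frac nm.
\end{equation}

Now fix $i\in[k-s]$, and consider the moment at which step $(i,i+s)$ ends. Each vertex of $A\cap V_i$ is still uncovered, since it either lies in $R$ or is covered at a step $(i,j)$ with $j>i+s$. Each vertex of $V_{i+s}\setminus B$ is also still uncovered, since the only steps so far to involve $V_{i+s}$ are the steps $(i',i+s)$ with $i'\leq i$, and the vertices they cover in $V_{i+s}$ lie in $B$. As the step has ended, $G[A\cap V_i,V_{i+s}\setminus B]$ contains no member of $\cH$. By~\ref{prop:forced}, it has at most $c(|V_i|+|V_{i+s}|)/2$ edges. All other edges from $A\cap V_i$ to $V_{i+s}$ end in $B$, so
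\[
\sum_{v\in A\cap V_i}d_s^+(v)\leq\sum_{v\in B\cap V_{i+s}}d_s^-(v)+\frac c2\big(|V_i|+|V_{i+s}|\big).
\]
Summing over $i\in[k-s]$, and recalling that $d_s^+$ vanishes on the last $s$ classes, we obtain
\[
\sum_{v\in A}d_s^+(v)-\sum_{v\in B}d_s^-(v)\leq cn.
\]
Replacing every degree here by $\mu$ changes the left-hand side by at most $Z_s$. Since $\mu\geq cm$, it follows that
\begin{equation}\label{eq:upper}
|A|-|B|\leq\frac{cn+Z_s}{\mu}\leq\frac nm+\frac{Z_s}\mu.
\end{equation}
Together, \eqref{eq:lower} and~\eqref{eq:upper} prove the claim, and with it the lemma.
\end{proof}

\end{document}
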